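\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Syzygies of Concave Four-Body Orbits with $L=0$]
{Syzygies of Concave Four-Body Orbits with Zero Angular Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Planar four-body orbits with zero angular momentum are investigated,
for arbitrary masses and arbitrary attractive pair forces.

We prove that one body cannot stay for all time inside the triangle of the other three. Such an orbit reaches a syzygy (three bodies on a line) or a collision. Under the Newtonian potential with total mass $M$, this happens within time $\pi\sqrt{R^3/M}$ if the mutual distances are at most $R$. For negative energy $E$ it happens within a time proportional to $|E|^{-3/2}$, whether or not the orbit is bounded. This extends Montgomery's three-body syzygy theorem to one of the two kinds of four-body configuration. The other kind, the convex quadrilateral, is not settled here.

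The proof follows the signs of the momenta resolved along the sides of the triangle. Its main ingredient is that the states whose four tangent lines meet at a point form a one-way barrier.
\end{abstract}

\section{Introduction and summary}

Montgomery \cite{mont02} proved that a bounded three-body orbit with zero angular momentum and without triple collision has infinitely many syzygies. Fujiwara, Fukuda, Kameyama, Ozaki and Yamada \cite{ffkoy} gave a short proof. They started from the ``three tangents theorem'' of \cite{ffo} and derived an oscillator equation for the area of the triangle. Montgomery later replaced boundedness by negative energy, with Lagrange's homothetic solution as the only exception \cite{mont07}. He also extended the theorem to $d+1$ bodies in $\mathbb{R}^d$ \cite{mont19}. Tsygvintsev \cite{tsy23,tsy26} studied three-body syzygies without assuming zero angular momentum.

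In all these works the bodies are the vertices of one simplex, and its volume is the only function whose zeros have to be found. What happens when there is one more body? Four bodies in the plane form four triangles. Each triangle has its own angular momentum, which need not vanish, and each is pulled from outside by the remaining body. The equation for the area then loses its sign. We know of no published syzygy theorem for this problem.

Consider four bodies in the plane with masses $m_i>0$ and total mass $M$, under the potential
\begin{equation}
\label{eqV}
V_\alpha=
\cases{
\frac{1}{\alpha}\sum_{i<j}m_im_jr_{ij}^{\alpha} &for $\alpha\ne0$\\
\sum_{i<j}m_im_j\log r_{ij} &for $\alpha=0$,
}
\end{equation}
where $r_{ij}=|q_i-q_j|$. The Newtonian case is $\alpha=-1$. We take the centre of mass to be the origin and write $p_i=m_i\dot q_i$ and $L=\sum_i q_i\wedge p_i$. All orbits are free of collisions on the time intervals considered.

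A \emph{syzygy} is an instant at which three of the bodies are collinear. At any other instant the configuration is either \emph{convex} or \emph{concave}. It is concave if one body lies strictly inside the triangle of the other three. An orbit can stop being concave only at a syzygy or a collision.

We prove the following for all masses and all orbits with $L=0$.
\begin{enumerate}
\item For any $\alpha$ and any energy, no orbit is concave for all $t\in\mathbb{R}$.
\item If $\alpha\le2$, and if the orbit is concave with $r_{ij}\le R$ on an interval $J$, then the length of $J$ satisfies
\begin{equation}
\label{eqBoundR}
|J|\le\pi\sqrt{\frac{R^{2-\alpha}}{M}}.
\end{equation}
\item If $\alpha<0$, and if the orbit has energy $E<0$ and is concave on $J$, then
\begin{equation}
\label{eqBoundE}
|J|\le c\,|E|^{(2-\alpha)/(2\alpha)},
\end{equation}
where $c$ depends only on $\alpha$ and the masses.
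\end{enumerate}
In particular, a Newtonian four-body orbit on $[0,\infty)$ with $L=0$ and $E<0$ either has syzygies at arbitrarily large times or is eventually convex forever. We expect that the second alternative never occurs, but we have not proved this. Our results therefore fall short of the full four-body version of Montgomery's theorem.

The hypothesis $L=0$ cannot be dropped. Three equal masses on an equilateral triangle, with any mass at its centre, can rotate rigidly. The constant in \eref{eqBoundR} is attained for $\alpha=2$ by the orbit $q_i(t)=q_i^0\sin(\sqrt{M}\,t)$, with $q^0$ concave and $J=(0,\pi/\sqrt M)$.

The method is different from that for three bodies. We look for no equation for an area. Instead we resolve the momenta of the three outer bodies along the sides of their triangle,
\begin{equation}
\label{eqAB}
p_i=A_i(q_{i+1}-q_i)+B_i(q_{i-1}-q_i),\qquad i=1,2,3,
\end{equation}
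and follow the signs of the six coefficients and of
\begin{equation}
\label{eqT}
T=A_1A_2A_3-B_1B_2B_3.
\end{equation}
The function $T$ vanishes when the tangent lines at the bodies meet at a point. For three bodies it vanishes identically, which is the three tangents theorem. For four bodies it does not vanish identically, but in the states that matter it can pass through zero in one direction only. From this we show that a triangle whose vertices all move inward can never turn into one whose vertices all move outward. A change of scale then converts this statement into a bound on time.

In section \ref{secTangents} we derive the equations for $A_i$, $B_i$ and $T$. In section \ref{secNoReturn} we prove the ``no return theorem''. Scaled variables are introduced in section \ref{secScaled}, where (i) and (ii) are proved, together with a consequence for orbits in space with arbitrary angular momentum. Statement (iii) is proved in section \ref{secEnergy}. Section \ref{secFinal} discusses the problems that remain.

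\section{Momenta along the sides and four tangents}
\label{secTangents}

In this section and the next we consider the more general system
\begin{equation}
\label{eqSystem}
\dot q_i=\mu_i(t)\,p_i,\qquad
\dot p_i=\sum_{j\ne i}a_{ij}(t)\,(q_j-q_i),\qquad i=1,2,3,4,
\end{equation}
where $\mu_i>0$ and $a_{ij}=a_{ji}>0$ are arbitrary continuous functions. We assume
\begin{equation}
\label{eqZero}
\sum_{i=1}^4p_i=0,\qquad \sum_{i=1}^4q_i\wedge p_i=0 .
\end{equation}
An orbit under $V_\alpha$ has $\mu_i=1/m_i$ and $a_{ij}=m_im_jr_{ij}^{\alpha-2}$.

Suppose that the orbit is concave on an interval. By continuity the inner body is always the same, and we call it body 4. Then
\begin{equation}
q_4=b_1q_1+b_2q_2+b_3q_3,\qquad b_i>0,\qquad b_1+b_2+b_3=1 .
\end{equation}
In what follows $i$ runs over $1,2,3$, and $i\pm1$ is taken modulo 3. The equation \eref{eqAB} defines continuously differentiable functions $A_i$ and $B_i$. Body $i$ moves into the triangle when $A_i,B_i>0$, and into the opposite angle when $A_i,B_i<0$.

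The force on body $i$ is
\begin{equation}
\label{eqForce}
\dot p_i=f_i(q_{i+1}-q_i)+g_i(q_{i-1}-q_i),
\end{equation}
where
\begin{equation}
\label{eqfg}
f_i=a_{i,i+1}+a_{i4}b_{i+1}>0,\qquad
g_i=a_{i,i-1}+a_{i4}b_{i-1}>0 .
\end{equation}
We also use the normalised coefficients
\begin{equation}
\hat A_i=\frac{A_i}{b_ib_{i+1}},\qquad
\hat B_i=\frac{B_i}{b_ib_{i-1}},
\end{equation}
which have the same signs as $A_i$ and $B_i$.

\begin{theorem}[Balance]
\label{thmBalance}
The normalised coefficients satisfy
\begin{equation}
\label{eqBalance}
\hat A_1+\hat A_2+\hat A_3=\hat B_1+\hat B_2+\hat B_3 .
\end{equation}
\end{theorem}
\textbf{Proof:}
By \eref{eqZero}, the angular momentum about the point $q_4$ vanishes, so $\sum_{i=1}^3(q_i-q_4)\wedge p_i=0$. Let $D=(q_2-q_1)\wedge(q_3-q_1)\ne0$. Since the $b_i$ are ratios of areas,
\begin{eqnarray*}
(q_i-q_4)\wedge(q_{i+1}-q_i)=b_{i-1}D,\\
(q_i-q_4)\wedge(q_{i-1}-q_i)=-b_{i+1}D .
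\end{eqnarray*}
Hence $\sum_i(b_{i-1}A_i-b_{i+1}B_i)=0$. Dividing by $b_1b_2b_3$ gives \eref{eqBalance}.

\begin{theorem}[Evolution]
\label{thmEvolution}
Let $\sigma_i=\mu_i(A_i+B_i)$. Then
\begin{eqnarray}
\dot A_i=f_i-\mu_{i-1}B_iB_{i-1}+(\sigma_i+\sigma_{i+1})A_i,\label{eqdA}\\
\dot B_i=g_i-\mu_{i+1}A_iA_{i+1}+(\sigma_i+\sigma_{i-1})B_i,\label{eqdB}\\
\dot T=\sum_i\left(f_iA_{i+1}A_{i-1}-g_iB_{i+1}B_{i-1}\right)
+2(\sigma_1+\sigma_2+\sigma_3)T .\label{eqdT}
\end{eqnarray}
\end{theorem}
\textbf{Proof:}
Fix $i$ and write $e_\pm=q_{i\pm1}-q_i$. In this basis the three velocities are
\begin{eqnarray*}
\dot q_i=\mu_iA_i\,e_++\mu_iB_i\,e_-,\\
\dot q_{i+1}=-\sigma_{i+1}\,e_++\mu_{i+1}A_{i+1}\,e_-,\\
\dot q_{i-1}=\mu_{i-1}B_{i-1}\,e_+-\sigma_{i-1}\,e_- .
\end{eqnarray*}
Differentiating \eref{eqAB}, we get
\[
\dot p_i=\dot A_ie_++\dot B_ie_-+A_i\dot q_{i+1}+B_i\dot q_{i-1}-(A_i+B_i)\dot q_i .
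\]
Comparing the coefficients of $e_+$ and $e_-$ with \eref{eqForce} gives \eref{eqdA} and \eref{eqdB}.

Now insert these equations into the derivative of \eref{eqT}. For each $k$, the term $-\mu_kB_{k+1}B_k$ in $\dot A_{k+1}$ contributes $-\mu_kA_{k-1}A_kB_kB_{k+1}$. The term $-\mu_kA_{k-1}A_k$ in $\dot B_{k-1}$ contributes the same product with the opposite sign. These cancel, and the remaining terms give \eref{eqdT}.

\medskip
\textbf{Remark}
In barycentric coordinates $(x_1,x_2,x_3)$, the tangent line at a moving body $i$ is $A_ix_{i-1}=B_ix_{i+1}$. The determinant of these three equations is $T$. Thus $T=0$ is Ceva's condition for the three tangent lines to meet at a point or to be parallel. By \eref{eqZero} the tangent line at body 4, if it moves, then belongs to the same pencil, exactly as in the proof of the three tangents theorem \cite{ffo,ffkoy}. The cancellation in \eref{eqdT} expresses the fact that free motion does not change a tangent line.

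\begin{theorem}[Four Tangents]
\label{thmBarrier}
Suppose that at some instant $T=0$, all the $A_i$ are positive, and not all the $B_i$ are positive. Then $\dot T>0$ at that instant.
\end{theorem}
\textbf{Proof:}
Let $P=A_1A_2A_3=B_1B_2B_3>0$. Exactly two of the $B_i$ are negative. After a cyclic relabelling we have $B_1,B_2<0<B_3$. By \eref{eqdT},
\begin{equation}
\label{eqdT2}
\frac{\dot T}{P}=\sum_i\left(\frac{f_i}{A_i}-\frac{g_i}{B_i}\right)
>\frac{f_2}{A_2}+\frac{f_3}{A_3}-\frac{g_3}{B_3}.
\end{equation}
Put $\kappa=a_{23}/(b_2b_3)$ and $\kappa'=a_{34}/b_3$. The equation \eref{eqfg} gives
\[
\frac{f_2}{A_2}>\frac{\kappa}{\hat A_2},\qquad
\frac{f_3}{A_3}>\frac{\kappa'}{\hat A_3},\qquad
\frac{g_3}{B_3}=\frac{\kappa+\kappa'}{\hat B_3}.
\]
By \eref{eqBalance},
\[
\hat B_3=\hat A_1+\hat A_2+\hat A_3-\hat B_1-\hat B_2
\]
is larger than both $\hat A_2$ and $\hat A_3$. Hence the right-hand side of \eref{eqdT2} is positive.

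\section{No return from contraction to expansion}
\label{secNoReturn}

Consider the following five open subsets of the space $\mathbb{R}^6$ of coefficients:
\begin{eqnarray}
\mathcal{S}_k=\{A_k>0,\ B_k>0,\ A_{k-1}>0,\ B_{k+1}>0\},\qquad k=1,2,3,\\
\mathcal{T}_+=\{A_1>0,\ A_2>0,\ A_3>0,\ T>0\},\\
\mathcal{T}_-=\{B_1>0,\ B_2>0,\ B_3>0,\ -T>0\}.
\end{eqnarray}
Let $\mathcal{R}$ be their union. It contains every point whose six coordinates are positive, and no point whose six coordinates are negative.

A cyclic relabelling of the outer bodies permutes the $\mathcal{S}_k$ and preserves $\mathcal{T}_\pm$. The exchange of the labels 1 and 2 acts by
\begin{equation}
\label{eqSwap}
A_3\leftrightarrow B_3,\qquad A_2\leftrightarrow B_1,\qquad A_1\leftrightarrow B_2 .
\end{equation}
It preserves $\mathcal{S}_3$, and exchanges $\mathcal{S}_1$ with $\mathcal{S}_2$ and $\mathcal{T}_+$ with $\mathcal{T}_-$. Section \ref{secTangents} made no use of the orientation of the triangle, so we may use both kinds of relabelling.

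\begin{theorem}[No Return]
\label{thmNoReturn}
Let a solution of \eref{eqSystem} and \eref{eqZero} be concave on $[t_0,t_1]$. If its coefficients belong to $\mathcal{R}$ at $t_0$, they belong to $\mathcal{R}$ on all of $[t_0,t_1]$. In particular, they cannot be all positive at $t_0$ and all negative at $t_1$.
\end{theorem}
\textbf{Proof:}
Suppose not. Since $\mathcal{R}$ is open, there is a first time $t_*>t_0$ at which the coefficients are outside $\mathcal{R}$. One of the five sets contains the coefficients at a sequence of times increasing to $t_*$. By relabelling we may assume that this set is $\mathcal{S}_3$ or $\mathcal{T}_+$. Call the four functions that are positive on it the \emph{defining functions}.

All values below are taken at $t_*$. Every defining function is non-negative, and at least one of them vanishes. A defining function that vanishes has a non-positive derivative. Since $f_i,g_i>0$, the equations \eref{eqdA} and \eref{eqdB} give two rules:
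\begin{eqnarray}
\mbox{if $A_i$ is defining and $A_i=0$, then } B_iB_{i-1}>0;\label{ruleA}\\
\mbox{if $B_i$ is defining and $B_i=0$, then } A_iA_{i+1}>0.\label{ruleB}
\end{eqnarray}

\emph{The set is $\mathcal{S}_3$.}
The defining functions are $A_2$, $A_3$, $B_1$, $B_3$. By \eref{eqSwap} we may assume that $A_3=0$ or $A_2=0$.

Let $A_3=0$. By \eref{ruleA} and $B_3\ge0$, we have $B_2,B_3>0$. If $B_1>0$, then $T=-B_1B_2B_3<0$ and the point is in $\mathcal{T}_-$. If $B_1=0$, then \eref{ruleB} and $A_2\ge0$ give $A_1,A_2>0$, and the point is in $\mathcal{S}_2$.

Let $A_2=0$. By \eref{ruleA} and $B_1\ge0$, we have $B_1,B_2>0$. If $B_3>0$, the point is again in $\mathcal{T}_-$. If $B_3=0$, then \eref{ruleB} and $A_3\ge0$ give $A_1,A_3>0$, and the point is in $\mathcal{S}_1$.

\emph{The set is $\mathcal{T}_+$.}
The defining functions are $A_1$, $A_2$, $A_3$, $T$.

Suppose first that one of the $A_i$ vanishes, say $A_3=0$. Then $B_2B_3>0$ by \eref{ruleA}, and $T=-B_1B_2B_3\ge0$ gives $B_1\le0$. The left-hand side of \eref{eqBalance} is non-negative, so $B_2$ and $B_3$ cannot both be negative. Hence $B_2,B_3>0$. Now $B_1B_3\le0$ and $B_2B_1\le0$, so \eref{ruleA} excludes $A_1=0$ and $A_2=0$. The point is in $\mathcal{S}_2$.

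Suppose next that all the $A_i$ are positive, so that $T=0$ and $\dot T\le0$. By theorem \ref{thmBarrier} all the $B_i$ are positive, and the point is in $\mathcal{S}_1$.

In every case the point at $t_*$ belongs to $\mathcal{R}$, which is a contradiction.

\section{Scaled variables and syzygies for $L=0$ orbits}
\label{secScaled}

We now return to constant masses. Consider a planar solution of
\begin{equation}
\label{eqNewton}
m_i\ddot q_i=\sum_{j\ne i}a_{ij}(t)(q_j-q_i),\qquad
\sum_im_iq_i=0,\qquad L=0,
\end{equation}
with continuous $a_{ij}=a_{ji}>0$. Define
\begin{equation}
\varepsilon_0(t)=M\min_{i<j}\frac{a_{ij}(t)}{m_im_j}>0 .
\end{equation}

An arbitrary orbit need not be contracting at any time. We make it so by dividing the positions by a function of time. Scaled variables of this kind were used in \cite{ffkoy} with the square root of the moment of inertia as divisor. We choose instead a divisor that vanishes at both ends of an interval. This is the classical transformation between free motion and the harmonic oscillator, and it gives a comparison theorem of Sturm type.

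\begin{theorem}[Comparison]
\label{thmSturm}
Let $\varepsilon(t)$ be continuous with $\varepsilon<\varepsilon_0$ on an interval $J$. Suppose that a non-trivial solution of
\begin{equation}
\label{equ}
\ddot u+\varepsilon(t)u=0
\end{equation}
has two zeros in $J$. Then the solution of \eref{eqNewton} is not concave throughout $J$.
\end{theorem}
\textbf{Proof:}
Let $t_0<t_1$ be consecutive zeros of $u$. We may take $u>0$ between them, so that $\dot u(t_0)>0>\dot u(t_1)$. Suppose that the orbit is concave on $[t_0,t_1]$. On $(t_0,t_1)$ define
\begin{equation}
\tilde q_i=\frac{q_i}{u},\qquad
\tilde p_i=u\,p_i-\dot u\,m_iq_i,\qquad i=1,2,3,4 .
\end{equation}
The configuration $\tilde q$ is concave, $\sum_i\tilde p_i=0$, and $\sum_i\tilde q_i\wedge\tilde p_i=L=0$. Using \eref{equ} and
\[
m_iq_i=-\sum_j\frac{m_im_j}{M}(q_j-q_i),
\]
we obtain
\begin{equation}
\frac{d\tilde q_i}{dt}=\frac{\tilde p_i}{m_iu^2},\qquad
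\frac{d\tilde p_i}{dt}=\sum_{j\ne i}u^2
\left(a_{ij}-\varepsilon\frac{m_im_j}{M}\right)(\tilde q_j-\tilde q_i).
\end{equation}
Since $\varepsilon<\varepsilon_0$, this is a system of the form \eref{eqSystem} with positive coefficients.

The six coefficients of the scaled system have the same signs as the components of $\tilde p_i$ in the basis $q_{i+1}-q_i$, $q_{i-1}-q_i$. The centre of mass lies strictly inside the triangle. Hence both components of $-q_i$ in this basis are positive, for each outer body $i$ and at every time in $[t_0,t_1]$.

As $t\to t_0$ we have $\tilde p_i\to-\dot u(t_0)m_iq_i(t_0)$, so the six coefficients are positive near $t_0$. As $t\to t_1$ we have $\tilde p_i\to-\dot u(t_1)m_iq_i(t_1)$, so they are negative near $t_1$. This contradicts theorem \ref{thmNoReturn}.

\begin{theorem}[Syzygies]
\label{thmSyzygy}
No solution of \eref{eqNewton} is concave for all $t\in\mathbb{R}$. If a solution is concave on an interval $J$ on which $\varepsilon_0\ge\omega^2$ for a constant $\omega>0$, then $|J|\le\pi/\omega$.
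\end{theorem}
\textbf{Proof:}
For the first statement, take $\varepsilon=\varepsilon_0/2$ and let $u(0)=1$, $\dot u(0)=0$. As long as $u>0$ we have $\ddot u<0$. Therefore $u$ has a positive zero and a negative zero, and theorem \ref{thmSturm} applies.

For the second, suppose that $|J|>\pi/\omega$. Choose $0<\omega'<\omega$ with $|J|>\pi/\omega'$, and apply theorem \ref{thmSturm} with $\varepsilon=\omega'^2$.

\medskip
The first statement gives (i). For $\alpha\le2$ and $r_{ij}\le R$ we have $\varepsilon_0\ge MR^{\alpha-2}$, which gives (ii).

Since the $a_{ij}(t)$ are arbitrary, the theorem also applies to projections of orbits in space. Here the angular momentum need not vanish.

\begin{theorem}[Orbits in Space]
\label{thmSpace}
Consider a four-body orbit in $\mathbb{R}^3$ under $V_\alpha$, with arbitrary angular momentum vector $\mathbf{L}$. Let $e$ be a unit vector with $e\cdot\mathbf{L}=0$. Then the orthogonal projection of the orbit along $e$ is not concave for all $t\in\mathbb{R}$. If $\alpha\le2$, and if the projection is concave on an interval $J$ on which the distances in space are at most $R$, then \eref{eqBoundR} holds.
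\end{theorem}
\textbf{Proof:}
The projection satisfies the equation of motion in \eref{eqNewton} with $a_{ij}=m_im_jr_{ij}^{\alpha-2}$, where $r_{ij}$ are the distances in space. Its angular momentum is $e\cdot\mathbf{L}=0$. Apply theorem \ref{thmSyzygy}.

\section{Orbits with negative energy}
\label{secEnergy}

An orbit with negative energy may be unbounded, so \eref{eqBoundR} does not control it. However, the smallest mutual distance is bounded, and this is enough.

\begin{theorem}[Negative Energy]
\label{thmEnergy}
Let $\alpha<0$. There is a constant $c$, depending only on $\alpha$ and the masses, with the following property. If a planar four-body orbit under $V_\alpha$ with $L=0$ and $E<0$ is concave on $J$, then \eref{eqBoundE} holds.
\end{theorem}
\textbf{Proof:}
The equation of motion is invariant when lengths are multiplied by $\rho$ and time by $\rho^{1-\alpha/2}$. The energy is then multiplied by $\rho^\alpha$. So it suffices to bound $|J|$ when $E=-1$.

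Let $\delta(t)=\min_{i<j}r_{ij}(t)$ and $\tau=\delta^{1-\alpha/2}$. Since $|V_\alpha|\ge1$, we have $\tau\le C$ for a constant $C$. Suppose that for every positive integer $n$ there is such an orbit which is concave on $[-2nC,2nC]$. We derive a contradiction in three steps.

The first step: Normalise the orbits by the standard point-selection argument. We claim that the $n$th orbit has a time $t_n$ such that the window $|t-t_n|\le n\tau(t_n)$ lies in $[-2nC,2nC]$, and $\tau(t)\ge\tau(t_n)/2$ in this window.

Start at the time $0$. If the inequality fails in the present window, move to a time in that window at which $\tau$ is less than half its present value. All the windows lie within $nC(1+1/2+1/4+\cdots)=2nC$ of the time $0$. The process stops, because $\tau$ has a positive minimum on $[-2nC,2nC]$. This proves the claim.

Shift $t_n$ to $0$ and rescale so that $\delta(0)=1$. The new orbits are concave on $[-n,n]$, and there they satisfy $\delta\ge2^{-2/(2-\alpha)}$. Their energy is still negative, so their kinetic energy is less than $|V_\alpha|$. Hence all speeds are at most a constant $v_0$ independent of $n$, and the accelerations are uniformly bounded. Passing to a subsequence, we may assume that each $r_{ij}(0)$ has a limit in $[1,\infty]$, and that the same pair has distance $1$ at $t=0$ for all $n$.

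The second step: Suppose that all these limits are finite. Then $r_{ij}(t)\le R+2v_0|t|$ with $R$ independent of $n$. Put
\[
\varepsilon(t)=\frac{M}{2}\,(R+2v_0|t|)^{\alpha-2},
\]
so that $0<\varepsilon<\varepsilon_0$ on $[-n,n]$. The solution of \eref{equ} with $u(0)=1$, $\dot u(0)=0$ has a positive zero and a negative zero, which do not depend on $n$. For large $n$ this contradicts theorem \ref{thmSturm}.

The last step: Suppose that some limit is infinite. Let $G$ be the set of bodies that remain at bounded distance from the closest pair at $t=0$. It has at least two elements, and there is a body $k\notin G$.

On every bounded time interval, the forces exerted on $G$ by the other bodies tend to zero. By the Arzel\`a--Ascoli theorem, along a subsequence, the positions of the bodies of $G$ relative to their centre of mass converge. The limit is a collision-free solution for the bodies of $G$ alone, defined for all $t\in\mathbb{R}$. Since the speeds are bounded, we may also assume that the directions from the bodies of $G$ to the body $k$ converge to one constant unit vector $e$, uniformly on bounded intervals.

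For large $n$, the bodies of $G$ lie at $t=0$ in a narrow cone with vertex $q_k$. They are therefore ordered by their direction from $q_k$. There is no syzygy on $[-n,n]$, so the signs of $(q_i-q_k)\wedge(q_j-q_k)$ for $i,j\in G$ do not change. We may assume that these signs are independent of $n$. It follows that, in the limit solution, the coordinates $x_i=q_i\wedge e$ keep a fixed weak order for all $t$.

Let $x_+$ be the largest of these coordinates in this order and $x_-$ the smallest. The forces are attractive, so $\ddot x_+\le0\le\ddot x_-$. The non-negative concave function $x_+-x_-$ on $\mathbb{R}$ must be constant. Hence $\ddot x_+=0$, which forces all the $x_i$ with $i\in G$ to be equal.

Thus the limit solution moves on a line parallel to $e$. It has no collision, so the order of the bodies on this line is fixed. The distance between the two end bodies is then a positive function on $\mathbb{R}$ with negative second derivative. This is impossible.

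\section{Final remarks}
\label{secFinal}

Three problems are left open.

The first is the convex quadrilateral. Sections \ref{secScaled} and \ref{secEnergy} use concavity only through two facts: the absence of syzygies, and the impossibility of passing from contraction to expansion. The full theorem for four bodies would therefore follow from a no return theorem for convex quadrilaterals. The momenta can be resolved along the sides as before, and the eight coefficients obey rules like \eref{ruleA} and \eref{ruleB}. But these rules do not exclude states in which one body moves outward while the opposite body moves inward, and we have found no barrier for such states. A proof may have to use that the masses are constant, which theorem \ref{thmNoReturn} does not.

The second problem is to allow more bodies inside the triangle. The equations \eref{eqdA}--\eref{eqdT} remain valid, with $f_i,g_i>0$. What is lost is the balance \eref{eqBalance}, because two inner bodies can carry angular momentum about their own centre of mass.

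The third problem is the analogue for $d+2$ bodies in $\mathbb{R}^d$, with one body inside the simplex of the others. This would be the next case after the theorem of \cite{mont19}.

\end{document}
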